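\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
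\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Sharp Eigenstate Thermalization for Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 60G70, 81Q50}
\keywords{Eigenstate Thermalization Hypothesis, Quantum Unique Ergodicity, Gumbel law, local rotation invariance}

\begin{document}

\begin{abstract}
We determine the size of the error in the Eigenstate Thermalization Hypothesis for $N\times N$ Wigner matrices. The largest matrix element of a deterministic traceless observable $A$ in the eigenbasis is at most of order $(\sqrt{\log N}\|A\|_{\hs}+\log N\|A\|)/N$. This order is attained by every self-adjoint $A$ in the symmetry class of the ensemble. When the stable rank of such an $A$ is much larger than $(\log N)^3$, we find the leading constant and prove Gumbel fluctuations. The bound of Cipolloni, Erd\H{o}s and Schr\"oder and its later refinements lose a factor $N^\xi$. Our results follow from a Gaussian approximation of the overlaps that has small relative error down to probabilities $N^{-D}$, for observables of any rank and in the whole spectrum.
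\end{abstract}

\maketitle

\section{Introduction}

An isolated chaotic quantum system is expected to reach equilibrium because each of its eigenstates already looks thermal. This is the \emph{Eigenstate Thermalization Hypothesis (ETH)} of Deutsch~\cite{De} and Srednicki~\cite{Sr}, a relative of the \emph{Quantum Unique Ergodicity (QUE)} conjecture of Rudnick and Sarnak~\cite{RS}. For an $N\times N$ Wigner matrix $W$ with orthonormal eigenvectors $\bu_1,\dots,\bu_N$, it says that
\begin{equation}\label{defM}
\cM(A):=\max_{i,j}\bigl|\ip{\bu_i,A\bu_j}-\delta_{ij}\ip{A}\bigr|,\qquad \ip{A}:=\frac1N\Tr A,
\end{equation}
is small for every deterministic $A$. Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES1} proved that $\cM(A)\le N^{\xi-1/2}\|A\|$ with very high probability, for every $\xi>0$.

In this paper we find the true size of $\cM(A)$. Write $\mathring A:=A-\ip{A}$ and $\|A\|_\hs^2:=\Tr A^*A$. Theorem~\ref{thm:rate} states that
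\begin{equation}\label{defPsi}
\cM(A)\lesssim \Psi(A):=\frac{\sqrt{\log N}\,\|\mathring A\|_\hs+\log N\,\|\mathring A\|}{N},
\end{equation}
with a matching lower bound for every self-adjoint $A$ in the symmetry class of $W$. If also $\|\mathring A\|\ll(\log N)^{-3/2}\|\mathring A\|_\hs$, then Theorem~\ref{thm:gumbel} gives
\begin{equation}\label{const}
\cM(A)=(2+o(1))\sqrt{\frac{\ip{\mathring A^2}\log N}{\beta N}}
\end{equation}
in probability, with $\beta=1$ for real and $\beta=2$ for complex matrices, and shows that the fluctuations are Gumbel. The entries of $W$ only need finite moments and may be discrete.

QUE for Wigner matrices was first proved, in probability, by Bourgade and Yau~\cite{BY}. After~\cite{CES1}, the bound was improved to $N^{\xi-1}\|\mathring A\|_\hs$, in the bulk in~\cite{CES3} and in the whole spectrum by Cipolloni, Erd\H{o}s and Henheik~\cite{CEH}. Projections had been treated by Benigni and Lopatto~\cite{BL2}, who suggested in~\cite[Remark~1.5]{BL2} that $N^\xi$ could be replaced by a logarithm. More general ensembles are studied in~\cite{ER,EHR}. Central limit theorems for individual overlaps are proved in~\cite{CES2,CES3,BL2,BC,BCLX}, but they do not reach the probabilities of order $N^{-2}$ that govern~\eqref{defM}. To our knowledge, all previous bounds on $\cM(A)$ for general observables lose a factor $N^\xi$.

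More is known about eigenvector entries, which correspond to observables of rank one. The optimal logarithmic delocalization bound is due to Benigni and Lopatto~\cite{BL1}. Gumbel laws for the largest entry of one eigenvector were obtained recently by Bao, Bucht and Schnelli~\cite{BBS}, Osman~\cite{Os}, and Benigni and Lopatto~\cite{BL3}. Osman also treats the largest entry of the whole eigenbasis, for complex matrices and for real matrices that match the GOE to four moments. Corollary~\ref{cor:entries} removes this matching condition.

All our results come from Theorem~\ref{thm:main}. It allows one to replace finitely many vectors $\sqrt N\bu_i$ by independent Gaussian vectors inside arbitrary traceless quadratic forms, with a small \emph{relative} error in probability. The main idea concerns a matrix $H=W_0+V$ with a Gaussian component $V$ of variance $t$. Given $W_0$ and the diagonal matrix $\Lambda$ of eigenvalues of $H$, the eigenbasis $U$ has a density with respect to Haar measure proportional to
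\[
\exp\Bigl(\frac{\beta N}{2t}\Tr \Lambda U^*W_0U\Bigr).
\]
On a window of $N^c$ consecutive indices, both $\Lambda$ and $U^*W_0U$ are almost scalar. A rotation of the eigenvectors inside the window therefore changes this density only by a factor $1+o(1)$. Thus each eigenvector is essentially uniform on the unit sphere of a mesoscopic spectral subspace, even at the level of very small probabilities, and these subspaces are controlled by local laws. No relaxation estimate for the eigenvector flow is needed. Such \emph{local rotation invariance} is a familiar hypothesis in physics~\cite{FK,Wa}. The fact that $U^*W_0U$ is almost scalar on a window is a version of the equipartition principle of Bao, Erd\H{o}s and Schnelli~\cite{BES}.

We remove the Gaussian component by the four moment method of Tao and Vu~\cite{TV}, iterated as in Erd\H{o}s and Xu~\cite{EX} so that the errors stay relative. Nearly degenerate eigenvalues are too likely to be discarded. As in~\cite{Os}, we transfer this event together with the event of interest, and then use that eigenvalues and overlaps of $H$ are almost independent. Since our overlaps have no sign, we work with the whole block of overlaps of a cluster of close eigenvalues, modulo rotations of the cluster.

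Section~\ref{sec:results} contains the results, and Section~\ref{sec:extreme} derives them from Theorem~\ref{thm:main}. Section~\ref{sec:clusters} reduces that theorem to several propositions, which are proved in Sections~\ref{sec:rot}--\ref{sec:comp} and in the appendix.

\subsection*{Notations and conventions}
We write $[n]=\{1,\dots,n\}$, and $\be_a$ for the coordinate vectors. The scalar product is antilinear in the first argument, and $\|A\|$ is the operator norm. The open $r$-neighbourhood of a set $S$ in a Euclidean space is $S^r$. The relations $\lesssim$ and $\sim$ hide constants independent of $N$, which is always assumed large. The exponent $\xi>0$ is arbitrarily small, $D>0$ is arbitrarily large, and the constant in $N^{C\xi}$ does not depend on $\xi$. An event has \emph{very high probability} if its complement has probability at most $N^{-D}$ for every $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le N^\xi Y$ with very high probability for every $\xi>0$, uniformly in all parameters.

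\section{Main results}\label{sec:results}

\begin{assumption}\label{ass}
The entries $w_{ab}$, $a\le b$, of $W=W^*$ are independent. They have the law of $N^{-1/2}\chi_{\rm od}$ for $a<b$ and of $N^{-1/2}\chi_{\rm d}$ for $a=b$. Both variables are centred, $\E|\chi_{\rm od}|^2=1$, and $\E|\chi_{\rm od}|^p+\E|\chi_{\rm d}|^p\le C_p$ for all $p$. Either $W$ is real ($\beta=1$, $\F=\R$), or $W$ is complex with $\sigma:=\E\chi_{\rm od}^2\in(-1,1)$ ($\beta=2$, $\F=\C$).
\end{assumption}

We call such a $W$ a Wigner matrix. The laws may depend on $N$, provided that the $C_p$ are fixed and, for $\beta=2$, $|\sigma|$ stays away from $1$. The eigenvalues are $\lambda_1\le\dots\le\lambda_N$, and $\bu_i\in\F^N$ is any measurable choice of orthonormal eigenvectors.

\begin{theorem}[ETH with the optimal rate]\label{thm:rate}
For every $D>0$ there is a constant $C_D$ such that, for large $N$ and all deterministic $A\in\C^{N\times N}$,
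\[
\PP\bigl(\cM(A)>C_D\Psi(A)\bigr)\le N^{-D}.
\]
There is also $c>0$ such that $\PP(\cM(A)\ge c\Psi(A))\ge1-N^{-c}$ for large $N$ and all deterministic $A=A^*\in\F^{N\times N}$.
\end{theorem}

For bounded $A$ this replaces the factor $N^\xi$ in the bound on $\cM(A)$ in~\cite[Theorem~2.2]{CES1} by $C_D\sqrt{\log N}$. The next theorem implies~\eqref{const}.

\begin{theorem}[Gumbel law]\label{thm:gumbel}
Let $A=A^*\in\F^{N\times N}$ be deterministic with $\mathring A\ne0$ and $(\log N)^{3/2}\|\mathring A\|/\|\mathring A\|_\hs\to0$. Then for every $y\in\R$,
\[
\PP\Bigl(\frac{\beta N^2\cM(A)^2}{2\|\mathring A\|_\hs^2}-b_N\le y\Bigr)\to e^{-e^{-y}},\qquad
b_N:=\begin{cases}2\log N-\frac12\log(8\pi\log N),&\beta=1,\\ 2\log N-\log2,&\beta=2.\end{cases}
\]
\end{theorem}

We now state the main input. Let $\bg_1,\dots,\bg_N$ be independent standard Gaussian vectors in $\F^N$, so that $\E\bg_i\bg_i^*=1$, circularly symmetric if $\beta=2$. For $J\subset[N]$ and deterministic matrices
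\begin{equation}\label{norm}
A_1,\dots,A_k\in\C^{N\times N},\qquad \Tr A_l=0,\quad\|A_l\|_\hs\le1,
\end{equation}
define
\[
X_J=X_J(W):=\bigl(N\ip{\bu_i,A_l\bu_j}\bigr)_{i,j\in J,\,l\in[k]},\qquad Z_J:=\bigl(\ip{\bg_i,A_l\bg_j}\bigr)_{i,j\in J,\,l\in[k]}.
\]
These lie in the Euclidean space of $k$-tuples of $J\times J$ matrices. A unitary $O\in\F^{J\times J}$ acts on this space by $X\mapsto O^*XO$ and preserves the law of $Z_J$. A set is \emph{phase invariant} if it is invariant under all diagonal $O$.

\begin{theorem}[Gaussian approximation with relative error]\label{thm:main}
Fix $k\ge1$ and $D>0$, and set $\kappa:=N^{-10^{-6}/k}$. For $N\ge N_0(k,D)$, all matrices~\eqref{norm}, all $J\subset[N]$ with $|J|\le k$, and all phase invariant Borel sets $S$,
\begin{align}
\PP(X_J\in S)&\le(1+\kappa)\,\PP(Z_J\in S^\kappa)+N^{-D},\label{upper}\\
\PP(Z_J\in S)&\le(1+\kappa)\,\PP(X_J\in S^\kappa)+N^{-D}.\label{lower}
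\end{align}
\end{theorem}

\begin{corollary}\label{cor:entries}
For every real Wigner matrix and every $y\in\R$,
\[
\PP\Bigl(N\max_{i,a}|\bu_i(a)|^2\le4\log N-\log(2\pi\log N)+2y\Bigr)\to e^{-e^{-y}}.
\]
\end{corollary}

\begin{remark}
We have not optimized the exponent in $\kappa$. The paper~\cite{CES1} also covers $\sigma=-1$ and the conjugate overlaps $\ip{\bu_i,A\overline{\bu_j}}$ of complex matrices. We do not sharpen those statements.
\end{remark}

\section{Extreme overlaps: Proof of Theorems~\ref{thm:rate}--\ref{thm:gumbel}}\label{sec:extreme}

We may assume that $\Tr A=0$ and $\|A\|_\hs=1$. Put $\alpha:=\|A\|$, $X_{ij}:=N\ip{\bu_i,A\bu_j}$ and $Z_{ij}:=\ip{\bg_i,A\bg_j}$. The Hanson--Wright inequality gives
\begin{equation}\label{HW}
\PP\bigl(|Z_{ij}|>C(\sqrt u+\alpha u)\bigr)\le Ce^{-u},\qquad u>0.
\end{equation}
If $A=A^*\in\F^{N\times N}$ has eigenvalues $a_j$, then $Z_{11}$ has the law of $\sum_ja_j(|g_j|^2-1)$ with independent standard Gaussians $g_j\in\F$. Hence
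\begin{equation}\label{mgf}
\psi(\theta):=\log\E e^{\theta Z_{11}}=-\frac\beta2\sum_j\log\Bigl(1-\frac{2\theta a_j}\beta\Bigr)=\frac{\theta^2}\beta+O(\alpha|\theta|^3),\qquad\alpha|\theta|\le\frac14.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound follows from~\eqref{upper} with $k=2$, from~\eqref{HW} with $u=(D+3)\log N$, and a union bound.

For the lower bound let $p(x):=\PP(|Z_{11}|>x)$. We claim that $p(x_0)\ge N^{-1/2}$ for $x_0:=c_0(\sqrt{\log N}+\alpha\log N)$ and a small constant $c_0$. If $\alpha\sqrt{\log N}\le1$, take $\theta=c_1\sqrt{\log N}$ with $c_1$ small. The Paley--Zygmund inequality for $e^{\theta Z_{11}}$ and~\eqref{mgf} give
\[
\PP\bigl(\theta Z_{11}\ge\theta^2/4-\log2\bigr)\ge\tfrac14e^{-5\theta^2}\ge N^{-1/2}.
\]
Otherwise, let $|a_1|=\alpha$. The events $|g_1|^2\ge\frac14\log N$ and $|\sum_{j>1}a_j(|g_j|^2-1)|\le2$ are independent, with probabilities at least $2N^{-1/2}$ and $1/2$. This proves the claim.

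By the pigeonhole principle applied to $\log p$, there is $x\in[x_0/2,x_0-\kappa]$ with $p(x-\kappa)\le(1+\kappa\log N)p(x+\kappa)$. Let $\cN:=\#\{i:|X_{ii}|>x\}$ and $\mu:=Np(x+\kappa)\ge N^{1/2}$. Since the $Z_{ii}$ are independent, Theorem~\ref{thm:main} gives $\E\cN\ge(1-2\kappa)\mu$ and $\E\cN^2\le(1+C\kappa\log N)\mu^2$. Therefore $\PP(\cN>0)\ge1-C\kappa\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Define $x>0$ by $\beta x^2/2=b_N+y$, and let $p:=\PP(|g_1|>x)$. The choice of $b_N$ gives $\binom N2p\to e^{-y}$. Multiplying $x$ by $1+o(1/\log N)$ changes $p$ and $e^{-\beta x^2/4}$ by factors $1+o(1)$. The Gaussian estimates below therefore also hold at the thresholds $x\pm\kappa$, and Theorem~\ref{thm:main} transfers them to $X$, uniformly in the indices.

We first discard the diagonal. Tilt the Gaussian measure by $e^{\theta Z_{11}}$ with $\theta=\beta x/2$. Under the tilted measure, $Z_{11}$ is still a sum of independent terms, with total variance of order one and centred third absolute moments summing to $O(\alpha)$. By the Berry--Esseen theorem, every interval of length $1/\theta$ has tilted probability $O(1/\theta+\alpha)=O(1/x)$. Since $\alpha x^3\to0$,
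\[
\PP(Z_{11}>x)=e^{\psi(\theta)-\theta x}\,\E_\theta\bigl[e^{-\theta(Z_{11}-x)};Z_{11}>x\bigr]\lesssim\frac{e^{-\beta x^2/4}}x\lesssim\frac1{N(\log N)^{1/4}}.
\]
The same holds for $-Z_{11}$, so $\PP(\max_i|X_{ii}|>x)\to0$.

Next we compute the factorial moments of $\cN:=\#\{i<j:|X_{ij}|>x\}$. Given $\bg_i$, the variable $Z_{ij}$, $j\ne i$, is a centred Gaussian with variance $\|A\bg_i\|^2$. As $\|A^2\|_\hs\le\alpha$, the Hanson--Wright inequality shows that, with probability $1-N^{-D}$,
\[
\|A\bg_i\|^2=1+O\bigl(\alpha\sqrt{\log N}+\alpha^2\log N\bigr)=1+o(1/\log N).
\]
Consider a graph with $r$ edges, $v$ vertices, $q$ components and no isolated vertex, and the event that $|Z_{ij}|>x$ on all its edges. For a matching, this event has probability $(1+o(1))p^r$ by independence. For any other graph $v>2q$. Revealing the $\bg_i$ along a spanning forest, starting from the roots, bounds the probability by $O(p^{v-q})$. The $O(N^v)$ copies of such a graph contribute $O(N^{2q-v})=o(1)$. Hence the $r$-th factorial moment of $\cN$ tends to $e^{-ry}$, and $\cN$ converges in law to a Poisson variable with mean $e^{-y}$.
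\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entries}]
For $A=\be_a\be_a^*-1/N$ we have $X_{ii}=N|\bu_i(a)|^2-1$ and $Z_{ii}=|\bg_i(a)|^2-1+O_\prec(N^{-1/2})$. By Theorem~\ref{thm:main} with $k=r$, any $r$ distinct entries all exceed the stated threshold with probability $(1+o(1))(e^{-y}/N^2)^r$. We conclude by factorial moments as above.
\end{proof}

\section{Clusters of eigenvalues: Proof of Theorem~\ref{thm:main}}\label{sec:clusters}

Let $\rho(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$ and $m(z)=\int\rho(x)(x-z)^{-1}dx$. Define $\gamma_i\in[-2,2]$ by $\int_{-2}^{\gamma_i}\rho=i/N$. With $\hat\imath:=\min(i,N+1-i)$, the spacing of these quantiles is of order $\Delta_i:=N^{-2/3}\hat\imath^{-1/3}$. The resolvent of the matrix under discussion is denoted by $G(z)$. For every Wigner matrix, the local law, rigidity and delocalization~\cite{EYY,EKYY} state that
\begin{equation}\label{ll}
|\ip{G(z)}-m(z)|\prec\frac1{N\Im z},\qquad|\lambda_i-\gamma_i|\prec\Delta_i,\qquad\|\bu_i\|_\infty\prec N^{-1/2},
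\end{equation}
for $|z|\le10$ and $\Im z\ge N^{-1+\xi}$. For $\beta=2$ we also use~\cite[Theorem~2.3]{CES1}:
\begin{equation}\label{conj}
\max_{i,j}|\ip{\bu_i,\overline{\bu_j}}|\prec N^{-1/2}.
\end{equation}
A Hermitian matrix with a chosen eigenbasis is \emph{$\xi$-regular} if $|\lambda_i-\gamma_i|\le N^\xi\Delta_i$ and $\|\bu_i\|_\infty\le N^{\xi-1/2}$ for all $i$. For such a matrix, comparison with the quantiles gives
\begin{equation}\label{sums}
\sup_{E\in\R}\sum_j\frac1{1+N|\lambda_j-E|}\le N^{C\xi},\qquad
\sup_{|E-\gamma_i|\le N^{2\xi}\Delta_i}\sum_j\frac{\Delta_i^2}{\Delta_i^2+(\lambda_j-E)^2}\le N^{C\xi}.
\end{equation}
From now on we fix
\[
t:=N^{-1/100},\qquad\delta:=10^{-4},\qquad\eps:=N^{-\delta}.
\]

\subsection{The inputs}
We begin with a standard moment matching lemma, proved at the end of this section. The GOE and GUE are normalized to have off-diagonal variance $1/N$.

\begin{lemma}\label{lem:match}
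There is a Wigner matrix $H=W_0+V$ such that $(1-t)^{-1/2}W_0$ is a Wigner matrix, $t^{-1/2}V$ is an independent GOE ($\beta=1$) or GUE ($\beta=2$) matrix, and the following holds. The mixed moments of the real and imaginary parts of $h_{12}$ and of $w_{12}$ agree up to order three and differ by $O(tN^{-2})$ at order four. The variances of $h_{11}$ and $w_{11}$ differ by $O(t/N)$.
\end{lemma}

\begin{proposition}[A priori bounds]\label{prop:hs}
Let the matrices $A_l$ satisfy~\eqref{norm}.

\textup{(a)} For every Wigner matrix, $\max_{i,j}N|\ip{\bu_i,A_1\bu_j}|\prec1$.

\textup{(b)} Let $n\le4$ and $L:=N^{1/500}$. Suppose that $|\Re z_l|\le2$, $0<\Im z_l\le1$ and $N\Im z_l\,\Im m(z_l)\ge L$. Then the matrices $\Sigma(z):=\Im(H-z)^{-1}/\Im m(z)$ satisfy
\[
\Tr\bigl(\Sigma(z_1)A_1\cdots\Sigma(z_n)A_n\bigr)=\Tr(A_1\cdots A_n)+O_\prec(L^{-1/2}).
\]
\end{proposition}

This is due to Cipolloni, Erd\H{o}s and Henheik~\cite[Theorems~2.2 and~2.4, Remark~2.6(ii)]{CEH}. Their standing assumption contains the condition $|\sigma|<1$, so we quote it only for $\beta=2$. Appendix~\ref{app} derives the real case from~\cite{CES3}.

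In the next three propositions $n$ and $k$ are arbitrary fixed integers. They affect how large $N$ must be, but not the exponents. The eigenvectors of $H$ are always multiplied by independent uniform phases in $\F$.

\begin{proposition}[Overlaps of $H$]\label{prop:div}
Let $|J|\le n$, let $S$ be a Borel set, and let $\mathcal L$ be an event determined by the eigenvalues of $H$. Then
\begin{align*}
\PP(X_J(H)\in S,\mathcal L)&\le(1+2\eps)\,\PP(\mathcal L)\,\PP(Z_J\in S^{2\eps})+N^{-D},\\
\PP(\mathcal L)\,\PP(Z_J\in S)&\le(1+2\eps)\,\PP(X_J(H)\in S^{2\eps},\mathcal L)+N^{-D}.
\end{align*}
\end{proposition}

\begin{proposition}[Small gaps of $H$]\label{prop:gap}
For $J\subset[N-1]$ with $|J|=n$ and $x\ge1/N$, the eigenvalues of $H$ satisfy
$\PP(\lambda_{j+1}-\lambda_j\le x\Delta_j\text{ for all }j\in J)\prec x^n$.
\end{proposition}

We compare $W$ and $H$ through two kinds of statistics $\Xi$ of a Hermitian matrix.

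(S1) Let $\cC$ be a family of disjoint intervals $\cl\subset[N]$ whose union $J$ has at most $n$ elements. With $\Delta_\cl:=\Delta_{\min\cl}$, put
\[
R_\cl:=\sum_{i,j\in\cl}\frac{(\lambda_i-\lambda_j)^2}{\Delta_\cl^2},\qquad
Q_\cl:=\min\Bigl\{N,\sum_{i\in\cl,\,j\notin\cl}\frac{\Delta_\cl^2}{(\lambda_i-\lambda_j)^2}\Bigr\},\qquad
\Xi:=\bigl(X_J,(R_\cl,Q_\cl)_{\cl\in\cC}\bigr).
\]
Let $\cG_\cC$ be the group of block diagonal unitary matrices over $\F$ with blocks $\cl\in\cC$. It acts on the component $X_J$. A Borel set is \emph{admissible} if it is $\cG_\cC$-invariant and $\max_\cl Q_\cl\le N^\delta$ on it. The quantity $Q_\cl$ is modelled on the gap functional of~\cite{TV}.

(S2) For $E\in\R$ and $\eta\ge N^{-1-\delta}$, put $\Xi=\nu_{E,\eta}:=\sum_j\eta^2/((\lambda_j-E)^2+\eta^2)$. Here the group is trivial and every Borel set is admissible.

\begin{proposition}[Comparison]\label{prop:comp}
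For either statistic and every admissible $S$,
\[
\PP(\Xi(W)\in S)\le(1+\eps)\,\PP(\Xi(H)\in S^\eps)+N^{-D}.
\]
The same holds with $W$ and $H$ exchanged.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Set $\omega:=\eps^{1/3}$. The $j$-th gap is \emph{short} if $\lambda_{j+1}-\lambda_j\le\omega\Delta_j$. The \emph{clusters} are the maximal intervals of indices all of whose internal gaps are short. By~\eqref{sums}, a cluster $\cl$ of bounded size of a $\xi$-regular matrix satisfies
\begin{equation}\label{RQ}
R_\cl\le C\omega^2,\qquad Q_\cl\le N^{C\xi}\omega^{-2}\le N^\delta.
\end{equation}

\emph{Step 1: clusters have bounded size.} Fix an integer $q$. Suppose that $W$ is $\xi$-regular and that $i,\dots,i+2q$ lie in one cluster. Let $\eta:=\omega^{1/2}\Delta_i$, and let $E$ be the point of $\eta\mathbf Z$ closest to $\lambda_i$. Then $|E-\gamma_i|\le2N^\xi\Delta_i$ and $\nu_{E,\eta}(W)\ge q+\frac12$. There are at most $N^2$ possible pairs $(i,E)$. For each of them, Proposition~\ref{prop:comp} bounds the probability of the last inequality by $2\PP(\nu_{E,\eta}(H)\ge q)+N^{-D-3}$.

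If $H$ is $\xi$-regular, then by~\eqref{sums} its eigenvalues at distance more than $\omega^{1/4}\Delta_i$ from $E$ contribute at most $N^{C\xi}\omega^{1/2}\le1$ to $\nu_{E,\eta}(H)$. So $\nu_{E,\eta}(H)\ge q$ forces at least $q-1$ eigenvalues to lie within this distance. Their indices $j$ satisfy $|j-i|\le N^{C\xi}$, whence $\Delta_i\le N^{C\xi}\Delta_j$. Thus $H$ has $q-2$ consecutive gaps with $\lambda_{j+1}-\lambda_j\le\omega^{1/5}\Delta_j$. By Proposition~\ref{prop:gap} this has probability $O_\prec(N\omega^{(q-2)/5})$. For $q=q(D)$ large, all clusters of $W$ therefore have size at most $2q$, outside an event of probability $N^{-D}/2$.

\emph{Step 2: proof of~\eqref{upper}.} We may assume that $S$ is closed. Let $\cC(W)$ be the family of clusters of $W$ that meet $J$. By Step~1, only boundedly many values $\cC$ of this family need to be considered. Fix one, with union $J'\supset J$ and with $e:=|J'|-|\cC|$ internal gaps. Define the closed $\cG_\cC$-invariant set
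\[
S_\cC:=\bigl\{X:\ (O^*XO)|_{J\times J}\in S\text{ for some }O\in\cG_\cC\bigr\}.
\]
Apply Proposition~\ref{prop:comp} to the admissible set given by $X_{J'}\in S_\cC$, $R_\cl\le C\omega^2$ and $Q_\cl\le N^\delta$. In its $\eps$-neighbourhood, each of the $e$ internal gaps is still $O(\omega\Delta_j)$. Hence~\eqref{RQ} and Propositions~\ref{prop:div}--\ref{prop:gap} give
\begin{equation}\label{config}
\PP\bigl(X_J\in S,\ \cC(W)=\cC\bigr)\le(1+4\eps)\,\pi_\cC\,\PP\bigl(Z_{J'}\in S_\cC^{3\eps}\bigr)+N^{-D-1},
\end{equation}
where $\pi_\cC\le1$ and $\pi_\cC\prec\omega^e$.

There is one family with $e=0$. For it, $S_\cC=S$ by phase invariance, and~\eqref{config} gives the main term of~\eqref{upper}.

Let $e\ge1$. By phase invariance, we may take $O$ in the definition of $S_\cC$ to be trivial on the clusters of size one. The other clusters contain at most $2e$ indices in total. The restriction $(O^*XO)|_{J\times J}$ depends only on the columns of $O$ indexed by $J$, and these range over a bounded subset of a space of real dimension at most $4ke$. Take an $h$-net of these columns, with $h:=\omega^{1/(8k)}$, represented by $O(h^{-4ke})=O(\omega^{-e/2})$ elements of $\cG_\cC$.

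By~\eqref{HW}, $\|Z_{J'}\|\le(\log N)^2$ with very high probability. On this event, $Z_{J'}\in S_\cC^{3\eps}$ implies that, for some $O$ in the net, $(O^*Z_{J'}O)|_{J\times J}$ is within distance $3\eps+Ch(\log N)^2<\kappa$ of $S$. This restriction has the law of $Z_J$. The right side of~\eqref{config} is therefore at most
\[
N^\xi\omega^{e/2}\,\PP(Z_J\in S^\kappa)+2N^{-D-1}.
\]
Summing over $\cC$ proves~\eqref{upper}.

\emph{Step 3: proof of~\eqref{lower}.} Let $\cC$ consist of the singletons in $J$, and let $\mathcal L$ be the event that $Q_\cl(H)\le N^\delta$ for all $\cl\in\cC$. By~\eqref{RQ} and Proposition~\ref{prop:gap}, $\PP(\mathcal L)=1-O_\prec(\omega)$. Propositions~\ref{prop:div} and~\ref{prop:comp} give
\[
\PP(\mathcal L)\,\PP(Z_J\in S)\le(1+4\eps)\,\PP\bigl(X_J(W)\in S^{3\eps}\bigr)+N^{-D-1},
\]
and~\eqref{lower} follows.\qed

\subsection{Auxiliary lemmas}
The first lemma is the iteration of~\cite{EX} in the form we need.

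\begin{lemma}\label{lem:iter}
Let $\Xi_\theta$, $\theta\in[0,1]$, be random vectors in a Euclidean space of bounded dimension. Let $S$ be a Borel set invariant under a group of linear isometries. Suppose that, for every $D$,
\begin{equation}\label{iter}
\bigl|\partial_\theta\E\phi(\Xi_\theta)\bigr|\le\eps^2\,\PP\bigl(\Xi_\theta\in(\supp\phi)^{\eps^2}\bigr)+N^{-D}
\end{equation}
for all smooth invariant $\phi$ with $0\le\phi\le1$, $\supp\phi\subset S^\eps$ and $|\nabla^r\phi|\lesssim\eps^{-r}$ for $r\le5$. Then $\PP(\Xi_1\in S)\le(1+\eps)\PP(\Xi_0\in S^\eps)+N^{-D}$ for every $D$, and likewise with $0$ and $1$ exchanged.
\end{lemma}

\begin{proof}
Fix an integer $q>D/\delta$ and let $h:=\eps/(3q+3)$. For $0\le j\le q$, let $\phi_j$ be the convolution of the indicator of $S^{(3j+1)h}$ with a standard radial mollifier of radius $h$. Then $\phi_0=1$ on $S$, and $\phi_{j+1}=1$ on $(\supp\phi_j)^{\eps^2}$. So $f_j:=\sup_\theta\E\phi_j(\Xi_\theta)$ satisfies
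\[
f_j\le\PP(\Xi_0\in S^\eps)+\eps^2f_{j+1}+N^{-D-1}.
\]
Iterate this and use $f_q\le1$.
\end{proof}

The second lemma controls the effect of changing one entry. For $a<b$ put
\[
B_s:=s_1(\be_a\be_b^*+\be_b\be_a^*)+\ii s_2(\be_a\be_b^*-\be_b\be_a^*),
\]
omitting $s_2$ if $\beta=1$. For $a=b$ put $B_s:=s_1\be_a\be_a^*$. We allow complex $s_1,s_2$. Given a $\xi$-regular matrix $M$, we use the norm $\|\bv\|_1:=\sum_j|\ip{\bu_j,\bv}|$ in its eigenbasis, and the induced operator norm. Since $|\ip{\bu_i,B_s\bu_j}|\le4|s|N^{2\xi-1}$, the first bound in~\eqref{sums} gives
\begin{equation}\label{GB}
\|G(z)B_s\|_1\le N^{\delta+C\xi}|s|\qquad\text{if }\operatorname{dist}(z,\operatorname{spec}M)\ge N^{-1-\delta}.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $M$ be $\xi$-regular, and let $s$ be real with $|s|\le2N^{-1/3}$. Every unit eigenvector $\bv$ of $M+B_s$ satisfies $\|\bv\|_1\le N^{C\xi}$. Consequently $M+B_s$ is $C\xi$-regular, and for every $A$ its maximal overlap $\max_{i,j}|\ip{\bv_i,A\bv_j}|$ is at most $N^{C\xi}$ times that of $M$.
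\end{lemma}

\begin{proof}
Let $\mu$ be the eigenvalue and $z:=\mu+\ii/N$. The eigenvalue equation reads $(1+G(z)B_s)\bv=-\ii N^{-1}G(z)\bv$. By~\eqref{GB} and~\eqref{sums}, $\|\bv\|_1\le2\sum_j(N|\lambda_j-z|)^{-1}\le N^{C\xi}$. Expanding in the eigenbasis of $M$ gives the bounds on entries and overlaps. Rigidity persists because, along the segment from $0$ to $s$, each eigenvalue has speed $O(\|\bv\|_\infty^2)\le N^{C\xi-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Regard $\chi=\chi_{\rm od}$ as a vector in $\R^\beta$. Its covariance $\mathsf C$ is uniformly positive definite. Fix $v_1,\dots,v_4\in\R^\beta$ whose third tensor powers span the symmetric $3$-tensors. Let $\zeta=\sum_j\zeta_jv_j$, where the $\zeta_j$ are independent centred two-point variables of variance one. Their third moments can be prescribed freely, and they are bounded if these moments are. The covariance $\mathsf C_\zeta$ does not depend on this choice.

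Choose a matrix $\mathsf L=1+O(t)$ with $(1-t)\mathsf L\mathsf C\mathsf L^{\mathsf T}=\mathsf C-t\mathsf C_\zeta-t/\beta$. Then choose a bounded $\zeta$ with
\[
t\,\E\zeta^{\otimes3}=\E\chi^{\otimes3}-(1-t)\E(\mathsf L\chi)^{\otimes3},
\]
which is possible because the right side is $O(t)$. Let $\chi_0$ be $\mathsf L\chi$ with probability $1-t$ and $\zeta$ with probability $t$. It has covariance $\mathsf C-t/\beta$, the third moments of $\chi$, and fourth moments within $O(t)$ of those of $\chi$. Build $W_0$ from $\chi_0$ and $\chi_{\rm d}$.
\end{proof}

\section{Local rotation invariance: Proof of Propositions~\ref{prop:div}--\ref{prop:gap}}\label{sec:rot}

In this section $H=U\Lambda U^*$, with $U=(\bu_1,\dots,\bu_N)$ and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. By the Weyl integration formula, given $W_0$, the pair $(\Lambda,U)$ has a density proportional to
\begin{equation}\label{density}
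\prod_{a<b}(\lambda_b-\lambda_a)^\beta\exp\Bigl(-\frac{\beta N}{4t}\Tr\Lambda^2+\frac{\beta N}{2t}\Tr\Lambda U^*W_0U\Bigr)
\end{equation}
with respect to Lebesgue measure on $\{\lambda_1<\dots<\lambda_N\}$ times Haar measure. We control the last term by the following variant of the equipartition principle~\cite{BES}. It is proved in Section~\ref{sec:equi} under our assumptions.

\begin{lemma}\label{lem:equi}
The matrix $Y:=V-tH=(1-t)H-W_0$ satisfies $\max_{i,j}|\ip{\bu_i,Y\bu_j}|\prec N^{-1/2}$.
\end{lemma}

\subsection{Rotating a window: Proof of Proposition~\ref{prop:div}}
Let $K:=\lceil N^{1/100}\rceil$, and partition $[N]$ into intervals with between $K$ and $2K$ elements, called \emph{windows}. For a window $I$, let $U_I:=(\bu_i)_{i\in I}$, let $\Lambda_I$ be the corresponding block of $\Lambda$, and put $\Sigma_I:=N|I|^{-1}U_IU_I^*$. Let $O$ be block diagonal and independent of $(W_0,\Lambda,U)$. Its blocks are independent Haar unitaries over $\F$ on the windows that meet $J$, and the identity elsewhere.

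\begin{lemma}[Local rotation invariance]\label{lem:rot}
Uniformly in measurable $f$ with values in $[0,1]$,
\[
\E f(\Lambda,UO)=\bigl(1+O(N^{-1/10})\bigr)\E f(\Lambda,U)+O(N^{-D}).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $(W_0,\Lambda,U)$ such that, for every window $I$ meeting $J$,
\[
\|\Lambda_I-\lambda_{\min I}\|\le KN^{\xi-2/3},\qquad\|U_I^*W_0U_I-(1-t)\lambda_{\min I}\|\le KN^{\xi-1/2}.
\]
It has very high probability by rigidity and Lemma~\ref{lem:equi}. It is invariant under $U\mapsto UO^{-1}$, and so is Haar measure. This substitution changes the logarithm of~\eqref{density} by
\[
\frac{\beta N}{2t}\sum_{I:\,I\cap J\ne\emptyset}\Tr\bigl[(O_I^*\Lambda_IO_I-\Lambda_I)\,U_I^*W_0U_I\bigr].
\]
Each trace is unchanged when scalars are subtracted from $\Lambda_I$ and from $U_I^*W_0U_I$. On $\Omega$ the change is therefore $O(t^{-1}K^3N^{2\xi-1/6})=O(N^{-1/10})$. Making the substitution in $\E[f(\Lambda,UO);\Omega]$, for fixed $O$ and $W_0$, proves the lemma.
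\end{proof}

\begin{lemma}\label{lem:trace}
Let $n\le4$, and let $B_1,\dots,B_n$ be deterministic with $\|B_l\|_\hs\le1$ and $|\Tr B_l|\le1$. Let each $\Sigma_l$ be either the identity or $\Sigma_I$ for some window $I$. Then
\[
\Tr(\Sigma_1B_1\cdots\Sigma_nB_n)=\Tr(B_1\cdots B_n)+O_\prec(N^{-1/1000}).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
By Lemma~\ref{lem:rot} we may replace $U$ by $UO$. Condition on $(\Lambda,U)$, in the event of very high probability on which the finitely many instances of Lemma~\ref{lem:trace} used below hold. Let $I(i)$ be the window containing $i$. For $\theta\in[0,1]$, let $\by_i$, $i\in J$, be independent centred Gaussian vectors in $\F^N$, circular if $\beta=2$, with covariances
\[
\Sigma_i^\theta:=\theta\Sigma_{I(i)}+1-\theta.
\]
Put $\Xi_\theta:=(\ip{\by_i,A_l\by_j})_{i,j,l}$. Then $\Xi_0$ has the law of $Z_J$. For every matrix $M$,
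\begin{equation}\label{wick}
\E|\ip{\by_i,M\by_j}|^2\le\delta_{ij}|\Tr\Sigma_i^\theta M|^2+2\Tr\Sigma_i^\theta M\Sigma_j^\theta M^*,
\end{equation}
and Gaussian hypercontractivity bounds the higher moments in terms of the second. In particular $\Xi_\theta=O_\prec(1)$.

At $\theta=1$ we have $\ip{\by_i,\by_j}/N=\delta_{ij}+O_\prec(K^{-1/2})$, and the Gram--Schmidt orthonormalization of $(\by_i)_{i\in J}$ has the law of $(UO\be_i)_{i\in J}$. So the array $X_J$ formed from $UO$ can be coupled to $\Xi_1$ with error $O_\prec(K^{-1/2})$, which is much smaller than $\eps$.

It remains to compare $\Xi_1$ with $\Xi_0$. Let $\phi$ be as in Lemma~\ref{lem:iter}, for the trivial group. Gaussian integration by parts expresses $\partial_\theta\E\phi(\Xi_\theta)$ as a linear combination, with bounded coefficients, of boundedly many terms
\[
\E\bigl[\partial\phi(\Xi_\theta)\bigr]\Tr(\Sigma_{I(i)}-1)B,\qquad
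\E\bigl[\partial^2\phi(\Xi_\theta)\,\ip{\by_j,B(\Sigma_{I(i)}-1)B'\by_{j'}}\bigr].
\]
Here $B$ and $B'$ are among the $A_l$ and their adjoints, transposes and complex conjugates. The trace in the first term is $O_\prec(N^{-1/1000})$. For the second, use~\eqref{wick} with $M=B(\Sigma_{I(i)}-1)B'$ and expand the traces. By Lemma~\ref{lem:trace}, the leading terms cancel because of the factor $\Sigma_{I(i)}-1$. Hence $\ip{\by_j,M\by_{j'}}\prec N^{-1/2000}=\eps^5$. The derivatives of $\phi$ are $O(\eps^{-2})$ and vanish outside $\supp\phi$, so~\eqref{iter} holds. Apply Lemma~\ref{lem:iter} and integrate over $(\Lambda,U)$ on the event $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
The class of matrices $B_l$ is closed under products, so we may assume that no $\Sigma_l$ is the identity. The trace then equals
\begin{equation}\label{multi}
\sum_{i_1,\dots,i_n}\prod_{l=1}^np_l(i_l)\,N\ip{\bu_{i_l},B_l\bu_{i_{l+1}}},\qquad i_{n+1}:=i_1,
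\end{equation}
where $p_l$ is the uniform distribution on a window. By Proposition~\ref{prop:hs}(a), all factors $N\ip{\bu_i,B_l\bu_j}$ are $O_\prec(1)$.

We may assume that the $B_l$ are traceless. For $n=1$ this is clear, since $\Tr\Sigma_I=N$. For $n\ge2$, replacing $B_l$ by $\mathring B_l$ affects only the terms with $i_l=i_{l+1}$, so it changes~\eqref{multi} by $O_\prec(1/K)$. It changes $\Tr(B_1\cdots B_n)$ by $O(N^{-1/2})$.

Proposition~\ref{prop:hs}(b) evaluates~\eqref{multi} for the weights $p_z(i):=\Im(\lambda_i-z)^{-1}/(N\Im m(z))$. By multilinearity, it suffices to approximate the uniform distribution on a window $I$ in $\ell^1$, up to $O_\prec(1/L)$, by a deterministic convex combination of such weights.

For $\hat\jmath\ge L^4$ take $z_j:=\gamma_j+\ii L/(N\rho(\gamma_j))$. Then $\Im m(z_j)=\pi\rho(\gamma_j)(1+O(L/\hat\jmath))$, so $z_j$ is allowed in Proposition~\ref{prop:hs}(b). For $|i-j|\le L^2$, rigidity gives
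\[
N\rho(\gamma_j)(\lambda_i-\gamma_j)=i-j+O\bigl((i-j)^2/\hat\jmath\bigr)+O_\prec(1)=i-j+O_\prec(1).
\]
On this range, therefore, $p_{z_j}(i)=(1+O_\prec(1/L))\,q(i-j)$ with $q(x):=L/(\pi(x^2+L^2))$. The mass of $q$ on this range is $1+O(1/L)$, and the total mass of $p_{z_j}$ is $1+O_\prec(1/L)$ by~\eqref{ll}. Thus $\|p_{z_j}-q(\cdot-j)\|_{\ell^1(\mathbf Z)}\prec1/L$. Finally, the average of $q(\cdot-j)$ over those $j\in I$ with $\hat\jmath\ge L^4$ is within $O(1/L+L^4/K)=O(1/L)$ of the uniform distribution on $I$.
\end{proof}

\subsection{Opening a gap: Proof of Proposition~\ref{prop:gap}}
Let $\Theta_J:=\prod_{i\in J}\Delta_i/(\lambda_{i+1}-\lambda_i+N^{-2})$. By Markov's inequality it suffices to prove $\E\Theta_J\prec1$. We do this by induction, starting from $\Theta_\emptyset=1$. Fix $j\notin J$ and put
\[
\ell:=N^{2\xi}\Delta_j,\qquad v_a:=\mathbf 1(a>j)\Bigl(1-\frac{|\lambda_a-\gamma_j|}\ell\Bigr)_+,\qquad\cN:=\{a:|\lambda_a-\gamma_j|\le2\ell\}.
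\]
Integrate by parts in the eigenvalues in~\eqref{density}, with $W_0$ and $U$ fixed. The density vanishes on the boundary, and $\lambda_a-\ip{\bu_a,W_0\bu_a}=t\lambda_a+\ip{\bu_a,Y\bu_a}$. We obtain
\begin{equation}\label{ibp}
\beta\,\E[\Theta_J\mathcal S]=-\E\sum_a\partial_{\lambda_a}(\Theta_Jv_a),\qquad
\mathcal S:=\sum_{a<b}\frac{v_b-v_a}{\lambda_b-\lambda_a}-\frac N2\sum_av_a\Bigl(\lambda_a+\frac{\ip{\bu_a,Y\bu_a}}t\Bigr).
\end{equation}
For $i\ne j$ we have $|v_{i+1}-v_i|\le(\lambda_{i+1}-\lambda_i)/\ell$. Hence $|\sum_a\partial_{\lambda_a}(\Theta_Jv_a)|\le\Theta_J(|\cN|+|J|)/\ell$.

We bound $\mathcal S$ from below on the event where~\eqref{ll} and Lemma~\ref{lem:equi} hold with the factor $N^\xi$. There $|\cN|\le N^{C\xi}$. The pair $(j,j+1)$ contributes at least $1/(2(\lambda_{j+1}-\lambda_j))$, and every other pair inside $\cN$ contributes at least $-1/\ell$. The remaining pairs give $\sum_av_a\sum_{b\notin\cN}(\lambda_a-\lambda_b)^{-1}$. If $v_a\ne0$, then with $z:=\gamma_j+\ii\ell$,
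\[
\sum_{b\notin\cN}\frac1{\lambda_a-\lambda_b}=-\Re\Tr G(z)+O\bigl(\Im\Tr G(z)\bigr)=\frac{N\gamma_j}2+O\Bigl(\frac{N^{C\xi}}{\Delta_j}\Bigr).
\]
The first equality holds term by term. The second uses~\eqref{ll} and $|m(z)+\gamma_j/2|\lesssim\ell+|z^2-4|^{1/2}\le N^{C\xi}/(N\Delta_j)$. The term $N\gamma_j/2$ cancels against the last sum in $\mathcal S$, up to $O(N\ell+N^{1/2+\xi}/t)\le N^{C\xi}/\Delta_j$ for each $a$. Altogether,
\[
\mathcal S\ge\frac1{2(\lambda_{j+1}-\lambda_j)}-\frac{N^{C\xi}}{\Delta_j}.
\]
On the complementary event, $\mathcal S\ge-N^4(1+\|Y\|)$ and $\Theta_J\le N^{2|J|}$. So~\eqref{ibp} gives $\E\Theta_{J\cup\{j\}}\le N^{C\xi}\E\Theta_J+1$, which completes the induction.\qed

\subsection{Equipartition: Proof of Lemma~\ref{lem:equi}}\label{sec:equi}
Suppose that
\begin{equation}\label{boot}
\sqrt N\max_{i,j}|\ip{\bu_i,Y\bu_j}|\prec\Gamma
\end{equation}
for a deterministic $\Gamma\in[1,\sqrt N]$. This holds for $\Gamma=\sqrt N$, since $\|Y\|\prec1$. We show that it then holds with $\Gamma^{5/6}$ in place of $\Gamma$. The lemma follows by iteration.

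Let $G_i:=G(\gamma_i+\ii\Delta_i)$ and $F_i:=\Delta_i^2G_iG_i^*$. Fix $i,j$ and put
\[
M:=NF_jYF_i,\qquad T:=\Tr YM=\sum_{a,b}y_{ab}M_{ba}\ge0.
\]
By rigidity, $N|\ip{\bu_i,Y\bu_j}|^2\prec T$. So it suffices to prove $T\prec\Gamma^{5/3}$.

We use the following power counting. If the $D_l$ are functions of $H$, then
\begin{equation}\label{count}
\Bigl|\Tr\prod_lD_lB_l\Bigr|\le\prod_l\Bigl(\Tr|D_l|\,\max_{c,d}|\ip{\bu_c,B_l\bu_d}|\Bigr).
\end{equation}
By~\eqref{sums}, $\Tr F_i\prec1$ and $\Tr|G_i|\prec N$. The overlaps of $B=\be_a\be_b^*$ are $O_\prec(1/N)$. Regard $T$ and $M_{ba}=\Tr M\be_a\be_b^*$ as functions of the two variables $H$ and $Y$. An $H$-derivative in direction $B$ acts by
\[
G_i\mapsto-G_iBG_i,\qquad G_i^*\mapsto-G_i^*BG_i^*,\qquad F_i\mapsto-G_iBF_i-F_iBG_i^*,
\]
so it costs a factor $O_\prec(1)$ in~\eqref{count}. A $Y$-derivative replaces one $Y$ by $B$, which gains $(\Gamma\sqrt N)^{-1}$. Hence derivatives of any fixed order $r\ge0$ satisfy
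\begin{equation}\label{der}
|\partial^rM_{ba}|\prec\Gamma N^{-1/2},\qquad|\partial^rT|\prec\Gamma^2,
\end{equation}
with an extra factor $N^{-1/2}$ if a $Y$-derivative occurs.

The pairs $(h_{ab},y_{ab})$, $a\le b$, are independent and centred. Apply the cumulant expansion in this pair to each term of $\E T^p=\sum_{a,b}\E y_{ab}M_{ba}T^{p-1}$. A term with $r\ge1$ derivatives carries a cumulant of size $O(N^{-(r+1)/2})$. Suppose that $n\le\min(r,p-1)$ of the factors $T$ are differentiated. By~\eqref{der}, the sum over $a,b$ is then bounded by
\begin{equation}\label{term}
N^\xi N^{1-r/2}\,\Gamma^{2n+1}\,\E T^{p-1-n}+N^{-D}.
\end{equation}

For $r=1$ we gain a further factor $N^{-1/2}$. This is clear for $Y$-derivatives and for the $N$ terms with $a=b$. For $a\ne b$ we have $\E y_{ab}\overline{h_{ab}}=t/N-t/N=0$, which settles the real case. In the complex case there remains the $H$-derivative in direction $\be_a\be_b^*$, with the constant coefficient $\E y_{ab}h_{ab}=-t\sigma/N$. The matrix $\be_a\be_b^*$ then occurs exactly twice. We restore the terms $a=b$ and sum over $a,b$ before taking absolute values in the spectral decomposition. By~\eqref{conj},
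\[
\sum_{a,b}\ip{\bu_c,\be_a\be_b^*\bu_d}\ip{\bu_{c'},\be_a\be_b^*\bu_{d'}}=\ip{\bu_c,\overline{\bu_{c'}}}\ip{\overline{\bu_d},\bu_{d'}}=O_\prec(1/N),
\]
whereas~\eqref{term} used the bound $O_\prec(1)$ for this sum.

We stop the expansion at order $4p+10$. The remainder involves derivatives at matrices in which the pair $(h_{ab},y_{ab})$ has been changed. Values larger than $N^{-1/3}$ are negligible, by the moment assumption and trivial polynomial bounds. For the other values, Lemma~\ref{lem:stab} gives~\eqref{der} with $\Gamma=\sqrt N$. The total remainder is therefore $O(1)$.

Finally, $N^{-1/2}\le1/\Gamma$ and $r\ge n$ imply
\[
N^{-(r-2)_+/2}\,\Gamma^{2n+1}\le\Gamma^{2n+1-(n-2)_+}\le\Gamma^{5(n+1)/3}.
\]
Thus $\E T^p\lesssim N^\xi\sum_{n=0}^{p-1}\Gamma^{5(n+1)/3}\,\E T^{p-1-n}$. Young's inequality gives $\E T^p\prec\Gamma^{5p/3}$ for every $p$, so $T\prec\Gamma^{5/3}$.\qed

\section{Removing the Gaussian component: Proof of Proposition~\ref{prop:comp}}\label{sec:comp}

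The eigenvectors inside a cluster need not depend smoothly on the matrix. The next lemma shows that $\Xi$ does, modulo the group action.

\begin{lemma}\label{lem:hol}
Let $M$ be $\xi$-regular, with $\xi$ small. In case \textup{(S1)}, assume also that $N|\ip{\bu_i,A_l\bu_j}|\le N^\xi$ for all $i,j,l$, and that $\max_\cl Q_\cl(M)\le2N^\delta$. Then there is a holomorphic function $\widetilde\Xi$ on the complex ball $|s|<N^{-2\delta}$ such that $|\widetilde\Xi(s)-\widetilde\Xi(0)|\le N^{3\delta}$, and such that $\widetilde\Xi(s)$ lies in the orbit of $\Xi(M+B_s)$ for real $s$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
We use the interpolation of Knowles and Yin~\cite{KY}. Let $W^\theta$ be the Wigner matrix whose entry laws are the mixtures of those of $H$ and $W$, with weights $1-\theta$ and $\theta$. Take $W$, $H$ and $W^\theta$ independent. For a bounded measurable function $\Phi$, let $\Phi_{ab}(s)$ be its value at $W^\theta$ with the entries $(a,b)$ and $(b,a)$ set to $s$ and $\bar s$. Then
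\begin{equation}\label{lind}
\partial_\theta\E\Phi(W^\theta)=\E\sum_{a\le b}\bigl[\Phi_{ab}(w_{ab})-\Phi_{ab}(h_{ab})\bigr].
\end{equation}
Condition on $W^\theta$. Suppose that the real derivatives of orders one to five of all $\Phi_{ab}$ are bounded by $\mathcal B$ on $|s|\le N^{-1/3}$. We use Taylor's formula at zero, to order four for $a<b$ and to order two for $a=b$. By Lemma~\ref{lem:match} and $N^{-1/2}\le t$, the conditional expectation of the sum in~\eqref{lind} is
\begin{equation}\label{taylor}
O\bigl(t\mathcal B+N^{-D}\sup|\Phi|\bigr).
\end{equation}

Now take $\Phi=\phi\circ\Xi$ with $\phi$ as in Lemma~\ref{lem:iter}. This does not depend on the choice of eigenvectors, because $\phi$ is invariant and, on its support, the eigenvalues indexed by each $\cl$ are separated from all others. With very high probability, $W^\theta$ is $\xi$-regular, its entries are at most $N^{-1/3}$, and it satisfies the bound of Proposition~\ref{prop:hs}(a) with $N^\xi$. By Lemma~\ref{lem:stab}, all the modified matrices with $|s|\le N^{-1/3}$ are then $C\xi$-regular and satisfy this bound with $N^{C\xi}$.

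Suppose that $\Phi_{ab}$ does not vanish identically on $|s|\le N^{-1/3}$. Then Lemma~\ref{lem:hol} applies at a point where it is nonzero. By Cauchy's estimates, the derivatives of $\widetilde\Xi$ of order $r\ge1$ are $O(N^{5r\delta})$ within distance $2N^{-1/3}$ of that point. This has two consequences. First, the derivatives of $\Phi_{ab}$ up to order five are $O(N^{30\delta})$. Second, $\Xi(W^\theta)$ is within distance $O(N^{5\delta-1/3})<\eps^2$ of the invariant set $\supp\phi$. We may thus take
\[
\mathcal B=CN^{30\delta}\,\mathbf 1\bigl(\Xi(W^\theta)\in(\supp\phi)^{\eps^2}\bigr).
\]
Since $tN^{30\delta}=\eps^{70}$, this proves~\eqref{iter} for $\Xi_\theta=\Xi(W^\theta)$. Lemma~\ref{lem:iter} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hol}]
Let $z$ be at distance at least $r\ge N^{-1-\delta}$ from the spectrum of $M$. By~\eqref{GB}, the resolvent $G_s(z)=(1+G(z)B_s)^{-1}G(z)$ of $M+B_s$ is holomorphic in $|s|<N^{-2\delta}$, and
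\begin{equation}\label{Gs}
\|G(z)\|_1\le\frac1r,\qquad\|G_s(z)-G(z)\|_1\le\frac{N^{-\delta/2}}r,\qquad\operatorname{rank}\bigl(G_s(z)-G(z)\bigr)\le2.
\end{equation}
We bound traces by rank times norm. In case (S2) take $\widetilde\Xi(s)=\frac\eta{2\ii}\Tr(G_s(E+\ii\eta)-G_s(E-\ii\eta))$, which varies by $O(1)$.

In case (S1) let $r:=N^{-\delta}\Delta_\cl$, and let $\Gamma_\cl$ be the boundary of the union of the discs of radius $r$ around the $\lambda_i$, $i\in\cl$. It has length $O(r)$. Since $Q_\cl\le2N^\delta$, it encloses no other eigenvalue and stays at distance at least $r$ from the spectrum. The Riesz projection
\[
P_\cl(s):=-\frac1{2\pi\ii}\oint_{\Gamma_\cl}G_s(z)\,dz
\]
is holomorphic, has rank $|\cl|$, and satisfies $\|P_\cl(s)-P_\cl(0)\|_1\lesssim N^{-\delta/2}$. For real $s$ it is the spectral projection of $M+B_s$ for the indices in $\cl$, because no eigenvalue crosses $\Gamma_\cl$.

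For $i\in\cl$ put $\bv_i(s):=P_\cl(s)\bu_i$. The $J\times J$ matrices
\[
T(s):=\bigl(\ip{\bv_i(\bar s),\bv_j(s)}\bigr)_{i,j}=1+O(N^{-\delta/2}),\qquad
T_l(s):=\bigl(N\ip{\bv_i(\bar s),A_l\bv_j(s)}\bigr)_{i,j}=O(N^\xi)
\]
are holomorphic. For real $s$, the Gram matrix $T(s)$ is block diagonal. So $(T^{-1/2}T_lT^{-1/2})_{l\in[k]}$ is the array of overlaps in orthonormal bases of the ranges of the $P_\cl(s)$, and it lies in the orbit of $X_J(M+B_s)$. We take it as the first component of $\widetilde\Xi$.

We extend $R_\cl$ by its defining formula, using the eigenvalues of $M+B_s$ inside $\Gamma_\cl$. The result is a polynomial in $\Tr P_\cl(s)(M+B_s)^q$, $q=1,2$, so it is holomorphic. It is bounded by $N^{C\xi}$, because $\Gamma_\cl$ has diameter $O(N^\xi\Delta_\cl)$. We extend $Q_\cl$ by
\[
-\frac{\Delta_\cl^2}{2\pi\ii}\oint_{\Gamma_\cl}\Tr\bigl[P_\cl(s)G_s(z)\bigr]\,\Tr\bigl[(1-P_\cl(s))G_s(z)^2\bigr]\,dz.
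\]
The first trace is $O(1/r)$. By~\eqref{Gs}, the second differs by $O(r^{-2})$ from $\Tr G(z)^2$, which is at most $N^{C\xi}r^{-2}$ in modulus by~\eqref{sums}. The whole expression is therefore bounded by $N^{2\delta+C\xi}<N$. For real $s$ it equals $Q_\cl(M+B_s)$ by the residue theorem.
\end{proof}

\appendix
\section{The real symmetric case of Proposition~\ref{prop:hs}}\label{app}

We follow the strategy of~\cite{CEH}: a flow along characteristics, then a comparison. The input is the rank-uniform local law~\cite[Theorem~2.2]{CES3}. For a real Wigner matrix, matrices as in~\eqref{norm}, and non-real $w_l$ with $|w_l|\le10$, it states that
\begin{equation}\label{rank}
\Bigl|\Tr\prod_{l=1}^nG(w_l)A_l-\prod_{l=1}^nm(w_l)\,\Tr\prod_{l=1}^nA_l\Bigr|\prec\sqrt{\frac\varrho{N\eta}}\qquad\text{if }N\eta\varrho\ge N^\tau.
\end{equation}
Here $\eta:=\min_l|\Im w_l|$, $\varrho:=\max_l|\Im m(w_l)|$, and $\tau>0$ is arbitrary and fixed.

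\subsection{The flow}
Let $z_1,\dots,z_n$ be as in part (b), but allow any $L=N^\tau$ with $0<\tau\le1/500$. Let $H_s:=W_0+V_s$ for $0\le s\le t$, where $V_s$ is a symmetric Brownian motion with $V_t=V$. Put
\[
m_l:=m(z_l),\quad z_{l,s}:=z_l+(t-s)m_l,\quad\eta_l:=\Im z_{l,s},\quad G_l:=(H_s-z_{l,s})^{-1},\quad\Sigma_l:=\frac{\Im G_l}{\Im m_l},
\]
and $\cT_s:=\Tr\prod_l\Sigma_lA_l$. The matrix $(1-t+s)^{-1/2}H_s$ is a Wigner matrix, and $m_l$ is the Stieltjes transform at $z_{l,s}$ of the semicircle law of variance $1-t+s$. So $|\ip{G_l}-m_l|\prec1/(N\eta_l)$ by~\eqref{ll}. With $\vartheta_s:=N^{-1}\sum_l\eta_l^{-2}$ we have $\int_0^t\vartheta_s\,ds\le n/L$.

It\^o's formula gives
\[
dG_l=-G_l\,dV\,G_l+\bigl[(\ip{G_l}-m_l)G_l^2+N^{-1}G_l^3\bigr]ds.
\]
In what follows, matrix elements refer to the eigenbasis of $H_s$. Let $f_l(i)\ge0$ be the eigenvalues of $\Sigma_l$, so that $\sum_if_l(i)\prec N$. Then $(d\Sigma_l)_{ij}=f_l[i,j](dV)_{ij}+\delta_{ij}b_l(i)\,ds$, where
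\[
f_l[i,j]:=-\frac1{\Im m_l}\Im\frac1{(\lambda_i-z_{l,s})(\lambda_j-z_{l,s})},\qquad f_l[i,j]^2\le\frac{f_l(i)f_l(j)}{\eta_l^2},\qquad|b_l(i)|\prec\vartheta_sf_l(i).
\]
Write $\cT_s=\Tr\Sigma_lM$. The factor $\Sigma_l$ produces a drift $\sum_ib_l(i)M_{ii}$, and a martingale with quadratic variation at most
\begin{equation}\label{qv}
C\vartheta_s\sum_{i,j}f_l(i)f_l(j)|M_{ij}|^2\,ds.
\end{equation}
For $l<l'$ write $\cT_s=\Tr\Sigma_lM\Sigma_{l'}M'$. This pair produces the further drift
\begin{equation}\label{cross}
\frac1N\sum_{i,j}f_l[i,j]f_{l'}[i,j]\bigl(M_{jj}M'_{ii}+M_{ji}M'_{ji}\bigr).
\end{equation}
All these quantities have deterministic polynomial bounds. Estimates in the sense of $\prec$ can therefore be integrated in $s$ by taking high moments.

\subsection{The initial value}
Let $\widetilde W:=(1-t)^{-1/2}W_0$ and $\tilde z_l:=(1-t)^{-1/2}z_{l,0}$. Then $|m(\tilde z_l)|=\sqrt{1-t}\,|m_l|\le1-t/2$, and the identity $\tilde z_l=-m(\tilde z_l)-1/m(\tilde z_l)$ gives $\operatorname{dist}(\tilde z_l,[-2,2])\ge t^2/4$. At $s=0$ we have
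\[
\Sigma_l=\varphi_l(\widetilde W),\qquad\varphi_l(w):=\frac{\Im\tilde z_l}{\Im m(\tilde z_l)}\,\frac1{(w-\tilde z_l)(w-\overline{\tilde z_l})},\qquad\int\varphi_l\rho=1.
\]
We apply Cauchy's formula on the contour at distance $t^2/8$ from $[-2,2]$, where $|\varphi_l|\lesssim t^{-4}$.

The error in~\eqref{rank} for $\widetilde W$ is $O_\prec(N^{-1/3})$ when all $|\Im w_l|\ge N^{-1/3}$, simultaneously in the $w_l$ by a grid argument. With very high probability, this error is holomorphic and bounded by $N$ when all $w_l$ are at distance at least $t^2/16$ from $[-2,2]$. The logarithm of its modulus is subharmonic in each variable. We average it over circles of radius $t^2/16$ around points of the contour, on which the condition $|\Im w_l|\ge N^{-1/3}$ fails only for a fraction $o(1)$. The bound $O_\prec(N^{-1/3})$ thus holds on the whole contour. Since $n\le4$,
\begin{equation}\label{init}
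\cT_0=\Tr(A_1\cdots A_n)+O_\prec(t^{-16}N^{-1/3})=\Tr(A_1\cdots A_n)+O_\prec(N^{-1/6}).
\end{equation}

\subsection{Proof of part (a)}
By linearity we may assume that $A=A^*$. Take $n=2$ and $A_1=A_2=A$, so that $\cT_s=\sum_{i,j}f_1(i)f_2(j)|A_{ij}|^2\ge0$. The matrices $A\Sigma_lA$ are positive semidefinite. Hence the drifts containing $b_l$ are $O_\prec(\vartheta_s\cT_s)$, and~\eqref{qv} is $O(\vartheta_s\cT_s^2)\,ds$. The second part of~\eqref{cross} is $O(\vartheta_s\cT_s)$ by the arithmetic--geometric mean inequality. The first part is $O_\prec(\vartheta_s)$, provided that
\begin{equation}\label{GGA}
|\Tr G_1G_2A|^2+|\Tr G_1G_2^*A|^2\prec\frac{\Im m_1\,\Im m_2}{\eta_1\eta_2}.
\end{equation}

To prove~\eqref{GGA}, note that~\eqref{rank} with $n=1$ gives $|\Tr G_lA|\prec\Im m_l$. Put $d:=|z_{1,s}-\overline{z_{2,s}}|$. Harnack's inequality bounds $\Im m_1/\Im m_2$ and its inverse by $d^2/(\eta_1\eta_2)$. The resolvent identity now gives~\eqref{GGA} for $G_1G_2^*$. It also gives it for $G_1G_2$ if $|z_{1,s}-z_{2,s}|\ge\eta_1/4$, since then $|z_{1,s}-z_{2,s}|\ge d/9$. In the remaining case $\eta_1\sim\eta_2$ and $\Im m_1\sim\Im m_2$, and we use Cauchy's estimate for $w\mapsto\Tr(H_s-w)^{-1}A$ on the disc of radius $\eta_1/2$ around $z_{1,s}$.

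It follows that the drift and the rate of quadratic variation of $\log(1+\cT_s)$ are $O_\prec(\vartheta_s)$. By~\eqref{init} and the Burkholder--Davis--Gundy inequality, $\cT_t\prec1$. Choose $z_1=\gamma_i+\ii N^{2\tau}\Delta_i$ and $z_2=\gamma_j+\ii N^{2\tau}\Delta_j$. By rigidity, $f_1(i)$ and $f_2(j)$ are at least $N^{1-C\tau}$ at time $t$. As $\tau$ is arbitrary, (a) holds for $H$.

To pass to $W$, fix $p$ and let $\Phi:=\sum_{i,j}(N^2\Tr F_iAF_jA)^p$, with $F_i$ defined as in Section~\ref{sec:equi} for the matrix at hand. Suppose that $W^\theta$ is $\xi$-regular, with entries at most $N^{-1/3}$. By~\eqref{count} and Lemma~\ref{lem:stab}, the first five derivatives of the functions $\Phi_{ab}$ in~\eqref{lind} are bounded on $|s|\le N^{-1/3}$ by
\[
N^{C\xi}\max_{i,j}\bigl|N\ip{\bu_i,A\bu_j}\bigr|^{2p}\le N^{C'\xi}\,\Phi(W^\theta).
\]
Here the $\bu_i$ are the eigenvectors of $W^\theta$, and $C,C'$ depend on $p$. For small $\xi$, the estimate~\eqref{taylor} gives $|\partial_\theta\E\Phi(W^\theta)|\le\E\Phi(W^\theta)+1$. Gronwall's inequality yields $\E\Phi(W)\lesssim1+\E\Phi(H)\le N^3$. Since $p$ is arbitrary, (a) follows for $W$.

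\subsection{Proof of part (b)}
Part (a) now applies to every $H_s$. Each matrix $M$ or $M'$ above is an alternating product that begins and ends with some $A_l$, so its entries are $O_\prec(1/N)$. All drift terms and the rate of quadratic variation of $\cT_s$ are therefore $O_\prec(\vartheta_s)$. Hence $\cT_t=\cT_0+O_\prec(L^{-1/2})$, and~\eqref{init} concludes the proof.\qed

\end{document}
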